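\documentclass[english,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The orbifold Bogomolov-Gieseker inequality via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

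\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler variety with quotient singularities in codimension 2.
We deduce the orbifold Bogomolov-Gieseker inequality for a semistable reflexive sheaf on $X$ from the classical theory on K\"ahler manifolds, applied to high tensor powers of the sheaf on ordinary desingularizations.
The proof needs no orbifold modification, and no Hermitian-Einstein metric on an orbifold or a singular space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Slope stability constrains Chern classes: a stable vector bundle $\cE$ of rank $r$ on a compact K\"ahler manifold $(Y,\kappa)$ of dimension $n$ satisfies
\[
\delta(\cE)\cdot[\kappa]^{n-2}\ge 0,
\qquad\text{where}\qquad
\delta(\cE):=\frac{2rc_2(\cE)-(r-1)c_1(\cE)^2}{r^2}.
\]
Bogomolov found this inequality for projective surfaces \cite{Bog78}.
The K\"ahler case is due to L\"ubke \cite{Lub82} and Uhlenbeck-Yau \cite{UY86}, and Bando-Siu \cite{BS94} extended it to reflexive sheaves on K\"ahler manifolds.

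On a variety with quotient singularities in codimension 2, one asks for the same inequality with orbifold Chern classes.
For an ample polarization, hyperplane sections reduce the question to Kawamata's theorem on surfaces \cite{Kaw92}.
For a K\"ahler class, the answer is the following theorem, which Ou proved for stable sheaves in \cite[Theorem 1.2]{Ou25}.
For semistable sheaves, see also Zhang-Zhang-Zhang \cite{ZZZ25}.

\begin{thm}
\label{thm:BG}
Suppose that $(X,\omega)$ is a compact K\"ahler variety of dimension $n\ge2$ with quotient singularities in codimension 2.
Every $\omega$-semistable reflexive sheaf $\cF$ of rank $r\ge 1$ on $X$ satisfies
\[
\Big(2r\hat c_2(\cF)-(r-1)\hat c_1(\cF)^2\Big)\cdot[\omega]^{n-2}\ge0 .
\]
\end{thm}

We know of two earlier approaches.
The proof in \cite{Ou25} replaces $X$ by a compact orbifold, using the modification theorem of Koll\'ar-Ou \cite{KO25}.
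It then applies a functorial resolution of orbifold sheaves \cite{DO23}, a boundedness theorem of Toma \cite{Tom21}, and Faulk's orbifold version of the Uhlenbeck-Yau theorem \cite{Fau22}.
The papers \cite{ZZZ25} and \cite{FO25} also rest on orbifold modifications.
Guenancia-P\u{a}un \cite{GP24,GP26} work instead with a Hermitian-Einstein metric over the singular space, and prove the estimates needed to integrate by parts across the singularities.
Both \cite{FO25} and \cite{GP26} also treat the case of equality, which we do not consider.

The purpose of this note is to derive Theorem \ref{thm:BG} from the smooth case.
The inequality on a desingularization differs from the orbifold one by an error term coming from the singularities in codimension 2.
We remove the error by replacing $\cF$ with its $m$-th tensor power.
This multiplies the orbifold class $\hat\delta(\cF)$ by $m$, whereas the error stays bounded, because a finite group has only finitely many irreducible representations.
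Thus
\[
0\le m\,\hat\delta(\cF)\cdot[\omega]^{n-2}+O(1),
\]
and the theorem follows as $m\to\infty$.
The error is estimated in a single chart on each component of the singular locus of codimension 2, so the deeper singularities never have to be examined.
Beyond textbook material, we use only desingularization and the theorem of Bando-Siu on manifolds.

Several ingredients have precedents.
Local error terms for Chern classes on singular surfaces were studied by Wahl \cite{Wah93}, Blache \cite{Bla96} and Langer \cite{Lan00}.
Passing to high powers of a bundle goes back to \cite{Bog78}.
Closest in spirit is Langer's work on projective varieties, in which Chern classes are recovered asymptotically from Frobenius pullbacks or symmetric powers, and local Riemann-Roch corrections are bounded linearly in the rank \cite{Lan22,Lan26}.
Moving a cohomology class away from a small subset is a device used in \cite{GK20}, \cite{Che22} and \cite{GP26}.
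To our knowledge, Proposition \ref{prop:powers} and its application to Theorem \ref{thm:BG} are new in the analytic setting.

\section{Orbifold Chern classes and tensor powers}

Varieties are reduced and irreducible, and need not be normal.
A desingularization is a projective bimeromorphic morphism from a manifold.
By Hironaka's theorem, a compact variety has one which is an isomorphism over the smooth locus.
By Rossi's theorem \cite{Ros68} and Hironaka's, a coherent sheaf $\cG$ on a compact manifold $Y$ admits a desingularization $g\colon Y'\to Y$ such that $g^*\cG/(\mathrm{torsion})$ is locally free, and $g$ is an isomorphism over the locus where $\cG$ is locally free.
Any desingularization of a compact K\"ahler variety is K\"ahler.

Cohomology means sheaf cohomology with real coefficients.
For a closed subset $A$ of a locally compact space $S$, there is an exact sequence \cite[III.7.6]{Ive86}
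\begin{equation}
\label{eqn:exact}
\cdots\to H^k_c(S\setminus A)\to H^k_c(S)\to H^k_c(A)\to H^{k+1}_c(S\setminus A)\to\cdots.
\end{equation}
In particular, removing a closed analytic subset of dimension at most $d$ does not change $H^k_c$ for $k\ge 2d+2$.

Throughout this section, $X$ is a compact variety of dimension $n\ge 2$, with quotient singularities outside a closed analytic subset $V\subseteq X_{\mathrm{sing}}$ of codimension at least 3, and $\cF$ is a reflexive sheaf of rank $r\ge1$ on $X$.
The space $X\setminus V$ is covered by charts $p\colon B\to B/\Gamma$, where $B$ is smooth and the finite group $\Gamma$ acts freely in codimension 1.
By purity of the branch locus, $\Gamma$ acts freely over the smooth locus of $X$.
A reflexive sheaf on a manifold is locally free outside an analytic subset of codimension at least 3.
Let $X^\circ\subseteq X\setminus V$ be the locus over which the sheaves $(p^*\cF)^{**}$ are locally free.
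They form an orbifold vector bundle $\cF_\orb$ on $X^\circ$, whose Chern classes in $H^\bullet(X^\circ)$ are represented by the Chern forms of any orbifold Hermitian metric.
Applying \eqref{eqn:exact} twice, we get $H^k_c(X^\circ)\cong H^k(X)$ for $k\ge 2n-4$.
The next definition follows Graf-Kirschner \cite[Section 5]{GK20}.

\begin{defn}
\label{defn:Chern}
Let $\gamma$ be one of $c_1$, $c_1^2$, $c_2$, $\delta$, and let $a\in H^\bullet(X)$ have the complementary degree. We set
\begin{equation}
\label{eqn:def}
\hat\gamma(\cF)\cdot a=\int_W\gamma(\cF_\orb)\smallsmile s,
\end{equation}
where $W\subseteq X^\circ$ is open and $s\in H^\bullet_c(W)$ is any class with image $a$.
\end{defn}

We can always take $W=X^\circ$.
The number does not depend on $(W,s)$, since $a$ determines the image of $s$ in $H^\bullet_c(X^\circ)$.

\begin{remark}
These are the classes of \cite[Definition 2.1]{Ou25}.
There one takes a modification $q\colon X'\to X$ by a compact orbifold, which is an isomorphism over an open set $W\subseteq X^\circ$ with complement of codimension at least 3, and an orbifold vector bundle $\mathcal H_\orb$ on $X'$ extending $\cF_\orb|_W$.
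The number attached to $a$ is $\gamma(\mathcal H_\orb)\cdot q^*a$.
Now $a$ comes from a class $s\in H_c^\bullet(W)$, and $q^*a$ is the image of $s$ in $H^\bullet(X')$.
So this number equals \eqref{eqn:def}.
\end{remark}

We say that a property holds \emph{in codimension 1} if it holds over the complement of a closed analytic subset of codimension at least 2 in $X$.
Let $\omega$ be a K\"ahler form on $X$, and let $\cG$ be a coherent sheaf of positive rank which is locally free in codimension 1.
For $\gamma=c_1$, we may take $W$ in \eqref{eqn:def} to be the complement of a subset of codimension at least 2, so small that $W$ is smooth and $\cG|_W$ is locally free.
This defines the slope
\[
\mu_\omega(\cG)=\frac{\hat c_1(\cG)\cdot[\omega]^{n-1}}{\rank\cG}.
\]
The sheaf $\cG$ is $\omega$-semistable if no coherent subsheaf of positive rank has larger slope.
On a compact manifold, we use the usual slope $\mu_\alpha$ and the same terminology for any closed semipositive $(1,1)$-form $\alpha$.

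\begin{lemma}
\label{lemma:transfer}
Let $\omega$ and $\cG$ be as above, let $f\colon Y\to X$ be a desingularization, and let $\cE$ be a vector bundle on $Y$.
Suppose that there is a morphism $f^*\cG\to\cE$ which is an isomorphism in codimension 1 over $X$.
Then $\cG$ is $\omega$-semistable if and only if $\cE$ is $f^*\omega$-semistable.
\end{lemma}

\begin{proof}
To a subsheaf $\cG'\subseteq\cG$ we attach the image $\cE'$ of $f^*\cG'\to\cE$.
To a subsheaf $\cE'\subseteq\cE$ we attach the preimage $\cG'$ of $f_*\cE'$ under $\cG\to f_*\cE$.
In both cases, there is an open set $W\subseteq X$, with analytic complement of codimension at least 2, over which $f$ is an isomorphism and $\cG'$, $\cE'$ are the same vector bundle.
The classes $[\omega]^{n-1}$ and $f^*[\omega]^{n-1}$ come from the same element of $H_c^{2n-2}(W)$.
Hence $\mu_\omega(\cG')=\mu_{f^*\omega}(\cE')$, and likewise $\mu_\omega(\cG)=\mu_{f^*\omega}(\cE)$.
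\end{proof}

In general, a class of degree $2n-4$ cannot be moved away from a subset of codimension 2.
However, it can be made to meet that subset only near finitely many prescribed points.

\begin{lemma}
\label{lemma:move}
Let $Z\subseteq X$ be a closed analytic subset of dimension at most $n-2$, and let $U\subseteq X$ be an open set which meets every $(n-2)$-dimensional irreducible component of $Z$.
Put $W=(X\setminus Z)\cup U$.
Then $H^{2n-4}_c(W)\to H^{2n-4}(X)$ is surjective.
\end{lemma}

\begin{proof}
The space $H^{2n-4}(Z)$ has one generator for each $(n-2)$-dimensional component, given by a bump form of top degree near any point of that component where $Z$ is smooth.
We may choose these points in $U$, so $H_c^{2n-4}(Z\cap U)\to H^{2n-4}(Z)$ is surjective.
As $H^{2n-3}_c(Z\cap U)=0$, the sequence \eqref{eqn:exact} gives $H^{2n-4}(Z\setminus U)=0$.
Since $Z\setminus U=X\setminus W$, we conclude by \eqref{eqn:exact} again.
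\end{proof}

Let $h$ be a Hermitian metric on a holomorphic vector bundle of rank $\rho$, with Chern curvature $\Theta_h$.
The class $\delta$ of the bundle is represented by the form
\begin{equation}
\label{eqn:form}
\delta(h)=\tau_1(h)^2-\tau_2(h),
\qquad\text{where}\qquad
\tau_k(h)=\frac1\rho\tr\Big(\big(\tfrac{\sqrt{-1}}{2\pi}\Theta_h\big)^k\Big).
\end{equation}
The identity $\Theta_{h\otimes h'}=\Theta_h\otimes1+1\otimes\Theta_{h'}$ gives $\delta(h\otimes h')=\delta(h)+\delta(h')$.
For an orthogonal direct sum, $\tau_k$ is a convex combination of the forms $\tau_k$ of the summands.
These two facts lead to the main step of the proof.

\begin{prop}
\label{prop:powers}
For each $m\ge1$, there are a desingularization $f_m\colon Y_m\to X$, a vector bundle $\cE_m$ on $Y_m$, and a morphism $f_m^*(\cF^{\otimes m})\to\cE_m$ which is an isomorphism in codimension 1 over $X$, such that for every $a\in H^{2n-4}(X)$,
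\[
\delta(\cE_m)\cdot f_m^*a=m\,\hat\delta(\cF)\cdot a+O(1)\qquad\text{as }m\to\infty.
\]
\end{prop}

\begin{proof}
Let $Z$ be the set of points where $X$ is singular or $\cF$ is not locally free.
It is closed analytic, of dimension at most $n-2$.
Fix a desingularization $\pi\colon Y\to X$ which is an isomorphism over $X\setminus Z$, and put
\[
\cF_m=(\cF^{\otimes m})^{**},\qquad \wt\cF_m=(\pi^*\cF_m)^{**}.
\]
Take a desingularization $Y_m\to Y$, which is an isomorphism wherever $\wt\cF_m$ is locally free, such that the pullback of $\wt\cF_m$ modulo torsion is a vector bundle $\cE_m$.
Let $f_m\colon Y_m\to X$ be the composition.
The natural morphism $f_m^*(\cF^{\otimes m})\to\cE_m$ is an isomorphism over $X\setminus Z$.
We prove the estimate in three steps.

\medskip
\emph{Step 1. Finitely many local summands.}
Let $Z_1,\dots,Z_\ell$ be the $(n-2)$-dimensional components of $Z$, if there are any.
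Choose distinct points $x_i\in Z_i\cap X^\circ$ and charts $p_i\colon B_i\to B_i/\Gamma_i\subseteq X^\circ$ with disjoint images, such that $\Gamma_i$ fixes a point $b_i$ over $x_i$.
The fiber $R_i$ of $(p_i^*\cF)^{**}$ at $b_i$ is a representation of $\Gamma_i$.
Average over $\Gamma_i$ a local trivialization which is the identity on this fiber.
After shrinking $B_i$, this identifies $(p_i^*\cF)^{**}$ equivariantly with $\cO_{B_i}\otimes R_i$.

For a representation $T$ of $\Gamma_i$, consider the reflexive sheaves
\[
\cM_T=(p_{i*}\cO_{B_i}\otimes T)^{\Gamma_i},\qquad \wt\cM_T=(\pi^*\cM_T)^{**}
\]
on $B_i/\Gamma_i$ and on its preimage in $Y$.
Both constructions commute with direct sums.
Outside $Z$, the sheaf $\cM_T$ is the flat vector bundle associated with $T$.
The reflexive sheaves $\cF_m$ and $\cM_{R_i^{\otimes m}}$ agree outside $Z$, hence on all of the normal space $B_i/\Gamma_i$.
Therefore
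\begin{equation}
\label{eqn:split}
\wt\cF_m\cong\bigoplus_j\wt\cM_{T_j}\ \text{ over } B_i/\Gamma_i,
\qquad\text{whenever}\quad R_i^{\otimes m}\cong\bigoplus_jT_j .
\end{equation}

From now on, $T$ runs through the finitely many irreducible representations of the groups $\Gamma_i$.
Each $\wt\cM_T$ is locally free outside an analytic set of dimension at most $n-3$.
The image of this set under the proper map $\pi$ is again analytic of dimension at most $n-3$.
So we can choose an open set $U_i\Subset B_i/\Gamma_i$ which meets $Z_i$, and over which all the $\wt\cM_T$ are locally free.
Put
\[
U=\bigcup_iU_i,\qquad W=(X\setminus Z)\cup U\subseteq X^\circ,\qquad
\wt U=\pi^{-1}(U),\qquad \wt W=\pi^{-1}(W).
\]
These sets do not depend on $m$.
By \eqref{eqn:split}, every $\wt\cF_m$ is locally free on $\wt W$.

\medskip
\emph{Step 2. Both sides as integrals on $\wt W$.}
By Lemma \ref{lemma:move}, $a$ is the image of a class $s\in H^{2n-4}_c(W)$.
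Represent $\pi^*s$ by a closed smooth form $\sigma$ with compact support in the manifold $\wt W$.
As $Y_m\to Y$ is an isomorphism over $\wt W$, any Hermitian metric $g_m$ on $\wt\cF_m|_{\wt W}$ satisfies
\begin{equation}
\label{eqn:int1}
\delta(\cE_m)\cdot f_m^*a=\int_{\wt W}\delta(g_m)\wedge\sigma .
\end{equation}

Fix an invariant inner product on each $R_i$.
It defines a flat orbifold metric on $\cF_\orb$ over $B_i/\Gamma_i$.
A partition of unity gives an orbifold metric $h$ on $\cF_\orb$ which equals this flat metric over $U_i$, for each $i$.
On $W$, the form $\delta(h)$ is supported in the closed set $W\setminus U$, and $\pi$ is an isomorphism over the neighborhood $X\setminus Z$ of this set.
By excision, the pullback of its class to $\wt W$ is represented by the same form, extended by zero over $\wt U$.
We keep the notation $\delta(h)$ for this smooth form on $\wt W$.
Since $\pi$ has degree one, \eqref{eqn:def} becomes
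\begin{equation}
\label{eqn:int2}
\hat\delta(\cF)\cdot a=\int_{\wt W}\delta(h)\wedge\sigma .
\end{equation}

\medskip
\emph{Step 3. The choice of $g_m$.}
Let $(\chi,1-\chi)$ be a smooth partition of unity on $\wt W$, subordinate to the cover by $\wt U$ and $Y\setminus\pi^{-1}(Z)$.
Fix an invariant inner product on each irreducible $T$.
It defines a flat metric $h_T$ on $\wt\cM_T$ outside $\pi^{-1}(Z)$.
Choose also a smooth Hermitian metric $k_T$ on the vector bundle $\wt\cM_T|_{\pi^{-1}(U_i)}$.
Then
\[
g_T=\chi k_T+(1-\chi)h_T
\]
is a smooth Hermitian metric on this bundle, equal to $h_T$ outside $\supp\chi$.

Write the unitary representation $R_i^{\otimes m}$ as an orthogonal sum $\bigoplus_jT_j$ of copies of these irreducible unitary representations.
Using \eqref{eqn:split}, define
\[
g_m=\bigoplus_jg_{T_j}\ \text{ on }\pi^{-1}(U_i),
\qquad
g_m=h^{\otimes m}\ \text{ on }\wt W\setminus\supp\chi .
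\]
On the overlap both formulas give $\bigoplus_jh_{T_j}$, so $g_m$ is a smooth metric on $\wt\cF_m|_{\wt W}$.
We have $\delta(g_m)=m\,\delta(h)$ outside $\supp\chi$, and $\delta(h)=0$ on $\supp\chi$.
Hence \eqref{eqn:int1} and \eqref{eqn:int2} give
\[
\delta(\cE_m)\cdot f_m^*a-m\,\hat\delta(\cF)\cdot a=\int_K\delta(g_m)\wedge\sigma,
\qquad K=\supp\chi\cap\supp\sigma .
\]
As $\supp\chi$ is closed in $\wt W$, the set $K$ is a compact subset of $\wt U$.
On $\pi^{-1}(U_i)$, the form $\tau_k(g_m)$ is a convex combination of the finitely many smooth forms $\tau_k(g_T)$.
None of $K$, $\sigma$ and $g_T$ depends on $m$.
By \eqref{eqn:form}, the last integral is bounded independently of $m$.
\end{proof}

\section{Orbifold Bogomolov-Gieseker inequality}

The only analytic input is the following classical theorem on manifolds.

\begin{thm}[Bando-Siu]
\label{thm:BS}
Let $(Y,\kappa)$ be a compact K\"ahler manifold of dimension $n\ge2$, and let $\cQ,\cQ_1,\dots,\cQ_m$ be $\kappa$-stable torsion-free sheaves on $Y$. Then
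\begin{enumerate}
\item $(\cQ_1\otimes\cdots\otimes\cQ_m)^{**}$ is $\kappa$-semistable;
\item $\delta(\cQ)\cdot[\kappa]^{n-2}\ge0$.
\end{enumerate}
\end{thm}

For reflexive sheaves, (2) is \cite[Corollary 3]{BS94}.
Item (1) holds because polystability is equivalent to the existence of an admissible Hermitian-Einstein metric, and such metrics can be tensored \cite[Theorems 2 and 3]{BS94}.
The torsion-free case follows, since $\cQ^{**}$ is stable with the same first Chern class as $\cQ$, and $c_2(\cQ)-c_2(\cQ^{**})$ is the class of an effective cycle.

\begin{proof}[Proof of Theorem \ref{thm:BG}]
The pullback of $\omega$ to a desingularization is semipositive with positive volume, but it need not be K\"ahler.
We therefore use the following limiting form of Theorem \ref{thm:BS}, which we prove below.

\begin{claim}
\label{claim:limit}
Let $Y$ be a compact K\"ahler manifold of dimension $n\ge2$, and let $\alpha$ be a smooth closed semipositive $(1,1)$-form with $[\alpha]^n>0$.
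If $\cE$ is an $\alpha$-semistable vector bundle on $Y$, then
\begin{enumerate}
\item $\cE^{\otimes m}$ is $\alpha$-semistable for all $m\ge1$;
\item $\delta(\cE)\cdot[\alpha]^{n-2}\ge0$.
\end{enumerate}
\end{claim}

Take $f_m$ and $\cE_m$ as in Proposition \ref{prop:powers}.
By Lemma \ref{lemma:transfer}, $\cE_1$ is $f_1^*\omega$-semistable, and so is $\cE_1^{\otimes m}$ by item (1) of the claim.
Now apply Lemma \ref{lemma:transfer} to the two morphisms
\[
f_1^*(\cF^{\otimes m})\to\cE_1^{\otimes m}
\qquad\text{and}\qquad
f_m^*(\cF^{\otimes m})\to\cE_m .
\]
The first shows that $\cF^{\otimes m}$ is $\omega$-semistable, and the second then shows that $\cE_m$ is $f_m^*\omega$-semistable.
By item (2) of the claim and Proposition \ref{prop:powers},
\[
0\le\delta(\cE_m)\cdot f_m^*[\omega]^{n-2}=m\,\hat\delta(\cF)\cdot[\omega]^{n-2}+O(1).
\]
Dividing by $m$ and letting $m\to\infty$, we obtain $\hat\delta(\cF)\cdot[\omega]^{n-2}\ge0$, as required.
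\end{proof}

Statements like Claim \ref{claim:limit} are known; compare \cite{Wu21} and \cite{Che22}.
We include a direct proof, by the standard method of Harder-Narasimhan filtrations and the Hodge index theorem.

\begin{proof}[Proof of Claim \ref{claim:limit}]
Fix a K\"ahler form $\eta$ on $Y$.
For $0\le t\le1$, put $\alpha_t=\alpha+t\eta$ and $\mu_t=\mu_{\alpha_t}$.
We first find a constant $C$ such that, for all $t$,
\begin{equation}
\label{eqn:slope}
\mu_t(\cE')\le\mu_0(\cE)+Ct\qquad\text{for every nonzero subsheaf }\cE'\subseteq\cE .
\end{equation}
Fix a Hermitian metric on $\cE$, and choose $c>0$ such that its curvature satisfies $\frac{\sqrt{-1}}{2\pi}\Theta\le c\,\eta\otimes\mathrm{Id}$ in the sense of Griffiths.
A subsheaf $\cE'$ of rank $k$ gives a nonzero morphism $\varphi\colon\det\cE'\to\bigwedge^k\cE$.
For any smooth metric $h'$ on $\det\cE'$, the Poincar\'e-Lelong inequality reads
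\[
\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial\log|\varphi|^2\ge c_1(\det\cE',h')-kc\,\eta
\]
in the sense of currents.
Integrating against the closed semipositive form $\alpha_t^{n-1}-\alpha^{n-1}$, we get
\[
\mu_t(\cE')-\mu_0(\cE')\le c\int_Y\eta\wedge(\alpha_t^{n-1}-\alpha^{n-1})\le Ct,
\]
with $C$ independent of $\cE'$ and $t$.
Since $\mu_0(\cE')\le\mu_0(\cE)$, this proves \eqref{eqn:slope}.

For $t>0$, the form $\alpha_t$ is K\"ahler.
Refine the Harder-Narasimhan filtration of $\cE$ to a filtration whose quotients $\cQ_j$ are torsion-free and $\alpha_t$-stable, with nonincreasing slopes \cite[Section 5.7]{Kob87}.
These quotients depend on $t$.
Since $\cQ_1$ is a subsheaf of $\cE$, \eqref{eqn:slope} gives
\begin{equation}
\label{eqn:pieces}
\mu_t(\cQ_j)\le\mu_0(\cE)+Ct\qquad\text{for all }j .
\end{equation}

(1) The bundle $\cE^{\otimes m}$ inherits a filtration whose quotients agree with the sheaves $\cQ_{j_1}\otimes\cdots\otimes\cQ_{j_m}$ outside a subset of codimension at least 2 in $Y$.
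By Theorem \ref{thm:BS}(1) and \eqref{eqn:pieces}, their double duals are $\alpha_t$-semistable of slope at most $m\mu_0(\cE)+mCt$.
Hence every nonzero subsheaf $\cG\subseteq\cE^{\otimes m}$ satisfies
\[
\mu_t(\cG)\le m\mu_0(\cE)+mCt .
\]
Letting $t\to0$ with $m$ and $\cG$ fixed, we find $\mu_0(\cG)\le\mu_0(\cE^{\otimes m})$.

(2) Let $\rho$ and $\rho_j$ be the ranks of $\cE$ and $\cQ_j$, and put $\xi_j=c_1(\cQ_j)/\rho_j-c_1(\cE)/\rho$.
By \eqref{eqn:pieces}, the numbers $\xi_j\cdot[\alpha_t]^{n-1}=\mu_t(\cQ_j)-\mu_t(\cE)$ are bounded above by a fixed multiple of $t$.
Since $\sum_j\rho_j\xi_j=0$, it follows that $|\xi_j\cdot[\alpha_t]^{n-1}|\le C't$, with $C'$ independent of $j$ and $t$.
The Hodge index theorem yields
\[
\xi_j^2\cdot[\alpha_t]^{n-2}\le\frac{(\xi_j\cdot[\alpha_t]^{n-1})^2}{[\alpha_t]^n}\le\frac{(C't)^2}{[\alpha]^n}.
\]
We have $\rho\,\delta(\cE)=c_1(\cE)^2/\rho-2\,\mathrm{ch}_2(\cE)$, so the additivity of the Chern character gives
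\[
\delta(\cE)=\sum_j\frac{\rho_j}{\rho}\big(\delta(\cQ_j)-\xi_j^2\big).
\]
By Theorem \ref{thm:BS}(2), we conclude that $\delta(\cE)\cdot[\alpha_t]^{n-2}\ge-(C't)^2/[\alpha]^n$.
Letting $t\to0$ proves the claim.
\end{proof}

\begin{thebibliography}{ZZZ25}

\bibitem[BS94]{BS94}
S.~Bando and Y.-T.~Siu, \emph{Stable sheaves and Einstein-Hermitian metrics}, in Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem[Bla96]{Bla96}
R.~Blache, \emph{Chern classes and Hirzebruch-Riemann-Roch theorem for coherent sheaves on complex-projective orbifolds with isolated singularities}, Math. Z. \textbf{222} (1996), 7--57.

\bibitem[Bog78]{Bog78}
F.~A.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 1227--1287.

\bibitem[Che22]{Che22}
X.~Chen, \emph{Admissible Hermitian-Yang-Mills connections over normal varieties}, arXiv:2205.12305.

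\bibitem[DO23]{DO23}
O.~Das and W.~Ou, \emph{On the log abundance for compact K\"ahler threefolds II}, arXiv:2306.00671.

\bibitem[Fau22]{Fau22}
M.~Faulk, \emph{Hermitian-Einstein metrics on stable vector bundles over compact K\"ahler orbifolds}, preprint, 2022.

\bibitem[FO25]{FO25}
X.~Fu and W.~Ou, \emph{Orbifold Bogomolov-Gieseker inequalities on compact K\"ahler varieties}, arXiv:2511.03530.

\bibitem[GK20]{GK20}
P.~Graf and T.~Kirschner, \emph{Finite quotients of three-dimensional complex tori}, Ann. Inst. Fourier \textbf{70} (2020), 881--914.

\bibitem[GP24]{GP24}
H.~Guenancia and M.~P\u{a}un, \emph{Bogomolov-Gieseker inequality for log terminal K\"ahler threefolds}, arXiv:2405.10003.

\bibitem[GP26]{GP26}
H.~Guenancia and M.~P\u{a}un, \emph{A complex analytic approach to orbifold Chern classes on singular varieties and its applications}, arXiv:2601.08627.

\bibitem[Ive86]{Ive86}
B.~Iversen, \emph{Cohomology of sheaves}, Springer, 1986.

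\bibitem[Kaw92]{Kaw92}
Y.~Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. \textbf{108} (1992), 229--246.

\bibitem[Kob87]{Kob87}
S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Iwanami Shoten and Princeton University Press, 1987.

\bibitem[KO25]{KO25}
J.~Koll\'ar and W.~Ou, \emph{Orbifold modifications of complex analytic spaces}, arXiv:2512.20708.

\bibitem[Lan00]{Lan00}
A.~Langer, \emph{Chern classes of reflexive sheaves on normal surfaces}, Math. Z. \textbf{235} (2000), 591--614.

\bibitem[Lan22]{Lan22}
A.~Langer, \emph{Intersection theory and Chern classes on normal varieties}, arXiv:2210.08766.

\bibitem[Lan26]{Lan26}
A.~Langer, \emph{Intersection theory and Chern classes on normal varieties II}, arXiv:2611.21118.

\bibitem[L\"ub82]{Lub82}
M.~L\"ubke, \emph{Chernklassen von Hermite-Einstein-Vektorb\"undeln}, Math. Ann. \textbf{260} (1982), 133--141.

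\bibitem[Ou25]{Ou25}
W.~Ou, \emph{Orbifold Chern classes and Bogomolov-Gieseker inequalities}, arXiv:2512.22273.

\bibitem[Ros68]{Ros68}
H.~Rossi, \emph{Picard variety of an isolated singular point}, Rice Univ. Studies \textbf{54} (1968), no.~4, 63--73.

\bibitem[Tom21]{Tom21}
M.~Toma, \emph{Bounded sets of sheaves on relative analytic spaces}, Ann. H. Lebesgue \textbf{4} (2021), 1531--1563.

\bibitem[UY86]{UY86}
K.~Uhlenbeck and S.-T.~Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem[Wah93]{Wah93}
J.~Wahl, \emph{Second Chern class and Riemann-Roch for vector bundles on resolutions of surface singularities}, Math. Ann. \textbf{295} (1993), 81--110.

\bibitem[Wu21]{Wu21}
X.~Wu, \emph{The Bogomolov's inequality on a singular complex space}, arXiv:2106.14650.

\bibitem[ZZZ25]{ZZZ25}
C.~Zhang, S.~Zhang and X.~Zhang, \emph{The Miyaoka-Yau inequality for minimal K\"ahler klt spaces}, arXiv:2503.13365.

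\end{thebibliography}

\end{document}
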